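\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\p}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Aspherical groups without DR presentations]{Aspherical groups without diagrammatically reducible presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a finite aspherical $2$-complex which is not homotopy equivalent to any diagrammatically reducible complex. No presentation of its fundamental group, finite or infinite, is diagrammatically reducible, vertex aspherical, diagrammatically aspherical or Cohen--Lyndon aspherical. The same holds for every group that contains this group or is quasi-isometric to it. The reason is that each of these presentation complexes receives an immersion from a finite simply connected complex with nontrivial second homology. We also construct a group with a finite aspherical presentation such that the universal cover of each of its presentation complexes has finite subcomplexes dominating all LOT complexes.
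\end{abstract}

\maketitle

\section{Introduction}

A connected $2$-complex is aspherical when its second homotopy group vanishes. This condition is hard to verify, and it is hard to pass from one complex to another. Whitehead's question \cite{Wh}, whether it is inherited by subcomplexes, has stood since 1941; see \cite{Iv} for its present state. A much studied case is that of the complexes of labeled oriented trees (LOTs), which are spines of ribbon disc complements \cite{Ho}.

In practice, asphericity is often proved by showing that spherical diagrams can be simplified without ever being enlarged. This idea has been made precise in several ways. The best known is \emph{diagrammatic reducibility} (DR), due to Sieradski \cite{Si} and Gersten \cite{Ger,Ger2}. Huck and Rosebrock introduced the weaker notion of \emph{vertex asphericity} \cite{HR}. Chiswell, Collins and Huebschmann \cite{CCH} studied \emph{diagrammatic asphericity}, as well as \emph{Cohen--Lyndon asphericity}, which is modeled on a theorem about one-relator groups \cite{CL}. The coloring test \cite{Si}, the weight tests \cite{Ger,HR}, and the I-test and extended test of Barmak and Minian \cite{BM} all work by establishing one of these properties.

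For a fixed presentation these notions are stronger than asphericity. The dunce hat is not DR, and Chiswell \cite{CCH} and Sieradski \cite{Si0} found aspherical presentations which are not diagrammatically aspherical. But these are presentations of the trivial group, and the defect disappears when the presentation is changed. The natural question, which goes back to the work of Gersten, is whether this is always possible: is every aspherical $2$-complex homotopy equivalent to a DR complex? There is positive evidence. For instance, orientable Haken $3$-manifolds with nonempty boundary have DR spines (see \cite{Ger2,CT}). The same question can be asked for each of the other three notions.

In this paper we answer all four questions in the negative, with a single group $G$. It is a Bestvina--Brady group, and it has an aspherical presentation with $120$ generators and $168$ relators of length three. We prove that if $G$ embeds, or merely embeds coarsely, in the fundamental group of a $2$-complex $K$, then a finite simply connected complex with nontrivial $H_2$ immerses in $K$ (Theorem \ref{main}). It follows that no criterion for asphericity which is inherited by immersed complexes applies to any presentation of $G$. To our knowledge, no group with a finite aspherical presentation was previously known to lack any of the four kinds of presentation.

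The proof has two ingredients. The first is a property of identities among relations, which we call the \emph{pairing property} and which follows from each of the four notions. It fails for the trefoil group with a meridian added as a relator, because the meridian commutes with more than its own powers. This example is of the same kind as those of Chiswell and Sieradski. The second ingredient is that a Bestvina--Brady group contains arbitrarily large rescaled copies of its defining complex. Bestvina and Brady used such copies to relate Whitehead's question to the Eilenberg--Ganea conjecture \cite[Section 8]{BB}. Our contribution is to show that the failure of the pairing property passes from these copies to every presentation of the group.

In the last section we use the same method and an embedding theorem of Sapir \cite{Sa} to construct one group whose presentations all contain the asphericity problem for all LOTs (Theorem \ref{universal}). We do not answer Whitehead's question, and our groups are not LOT groups.

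\section{The pairing property}\label{secpairing}

All $2$-complexes are connected and combinatorial. They may be infinite. Let $K$ be a $2$-complex and let $F=\pi_1(K^{(1)})$ be the free fundamental group of its $1$-skeleton. An \emph{identity} over $K$ is a finite sequence $(p_1,\ldots,p_k)$ in $F$ such that $p_1\cdots p_k=1$ and each $p_i$ is conjugate to the attaching loop of a $2$-cell or to its inverse. A presentation $\p$ is said to have a property if its standard complex $K_\p$ has it.

\begin{defi}
Let $(p_1,\ldots,p_k)$ be an identity and let $H=\langle p_1,\ldots,p_k\rangle\le F$. The identity is \emph{internally paired} if its nontrivial terms can be split into pairs so that, in each pair, one term is conjugate to the inverse of the other \emph{by an element of $H$}. The complex $K$ has the \emph{pairing property} if every identity over $K$ is internally paired.
\end{defi}

Over an aspherical complex the terms of an identity can always be paired by conjugating with elements of the normal closure of the attaching loops. The point of the definition is that only the subgroup $H$ may be used.

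\begin{ej}\label{trefoil}
Let $r=a^2b^{-3}$ and $s=ab^{-1}$. The presentation $\langle a,b\mid r,s\rangle$ is a balanced presentation of the trivial group, so its complex is contractible. Let $T=\langle a,b\mid r\rangle$ be the trefoil group, and let $c,\lambda\in T$ be the classes of $s$ and $a^2$. The element $\lambda$ is central, and it is nontrivial in the abelianization. In $T/\langle\lambda\rangle=\Z_2*\Z_3$ the image of $c$ has infinite order. Therefore $c$ has infinite order and $\lambda\notin\langle c\rangle$.

The sequence
$$(s,\ brb^{-1},\ r^{-1},\ a^2s^{-1}a^{-2})$$
is an identity, and the subgroup $H$ generated by its terms maps into $\langle c\rangle\le T$. The two middle terms are trivial in $T$, so the first term can only be paired with the last one. The elements which conjugate $s$ to $a^2sa^{-2}$ form the coset $a^2\langle s\rangle$, and this coset misses $H$. Hence the presentation does not have the pairing property.
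\end{ej}

We now compare the pairing property with the classical notions. A \emph{Peiffer exchange} replaces two consecutive terms $p,p'$ of an identity by $p',p'^{-1}pp'$, or undoes such a move. A \emph{deletion} removes two consecutive terms which are inverse to each other. The complex $K$ is \emph{diagrammatically aspherical} if every identity can be reduced to the empty one by exchanges and deletions (see \cite{CCH} and \cite[III.10]{LS}).

Let $N\trianglelefteq F$ be the normal closure of the attaching loops. A presentation is \emph{Cohen--Lyndon aspherical} if $N$ is freely generated by the conjugates $uru^{-1}$, where $r$ runs over the relators and $u$ runs over a suitable transversal of $NC_F(r)$ in $F$ \cite{CCH}. In that case each term of an identity is conjugate in $N$ to an element of this basis or to its inverse.

\begin{prop}\label{dacla}
Diagrammatically aspherical complexes and Cohen--Lyndon aspherical presentations have the pairing property.
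\end{prop}

\begin{proof}
An exchange preserves the subgroup $H$ and permutes the $H$-conjugacy classes of the terms. A deletion removes two mutually inverse terms and replaces $H$ by a subgroup. In both cases, if the new identity is internally paired then so is the old one. This proves the first assertion.

For the second, write $N$ as the free product of the cyclic groups $\langle x\rangle$, with $x$ in the basis above. By the Kurosh subgroup theorem, $H$ is the free product of a free group and the groups $H\cap n\langle x\rangle n^{-1}$, where for each $x$ the element $n$ runs over suitable representatives of the double cosets $H\backslash N/\langle x\rangle$. Each term $p_i$ has the form $nx^{\pm1}n^{-1}$ with $n\in N$, and then $n\langle x\rangle n^{-1}\subseteq H$. So $p_i$ is conjugate in $H$ to a generator of one of the cyclic factors. Thus $H$ has a free basis such that each $p_i$ is conjugate in $H$ to a basis element or to its inverse. Abelianizing the equation $p_1\cdots p_k=1$ in $H$, we see that each basis element occurs equally often with both signs.
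\end{proof}

An \emph{immersion} of $2$-complexes is a locally injective combinatorial map.

\begin{lema}\label{immersion}
If $K$ does not have the pairing property, then there is an immersion $Y\to K$ in which $Y$ is finite, simply connected, and has $H_2(Y)\neq0$.
\end{lema}

\begin{proof}
Let $(p_1,\ldots,p_k)$ be an identity which is not internally paired. We may assume that all its terms are nontrivial. Represent $p_i$ by a loop $u_id_iu_i^{-1}$, where $d_i$ is the attaching path of a $2$-cell, possibly reversed. In the covering of $K^{(1)}$ with fundamental group $H$, these loops lift to closed paths at the base point. Hence each $d_i$ lifts to a closed path $\widehat d_i$. The union $X$ of the lifted loops is a finite graph with $\pi_1(X)=H$.

Call two terms equivalent if one is conjugate in $H$ to the other or to its inverse. Choose one term $p_i$ in each equivalence class, and attach a $2$-cell to $X$ along $\widehat d_i$. The resulting complex $Y$ is finite and simply connected, and it maps combinatorially to $K$.

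This map is locally injective on $X$. Suppose that two corners of $2$-cells of $Y$ lie at the same vertex and over the same corner of $K$. By uniqueness of path lifting, the two cells have the same attaching path, so the corresponding chosen terms are equivalent. The two cells are therefore equal, and so are the two corners. Thus $Y\to K$ is an immersion.

For a $2$-cell $e$ of $Y$, let $m_e$ be the number of terms conjugate in $H$ to its chosen term, minus the number conjugate to the inverse of that term. No term is counted twice, since a nontrivial element of a free group is not conjugate to its inverse. The equation $p_1\cdots p_k=1$ shows that $\sum m_e\,e$ is a $2$-cycle. It is nonzero because the identity is not internally paired.
\end{proof}

A \emph{spherical diagram} over $K$ is a combinatorial map $f\colon C\to K$, where $C$ is a cell structure on $S^2$. The complex $K$ is \emph{diagrammatically reducible} (DR) if in every spherical diagram there are two distinct $2$-cells with a common edge which $f$ maps in mirror fashion. This means that $fh=f$ for an orientation-reversing homeomorphism $h$ from one cell to the other which fixes that edge. The complex is \emph{vertex aspherical} if the same holds with a common vertex in place of a common edge. Both properties imply asphericity \cite{Ger,HR}.

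\begin{prop}\label{drva}
Let $\mathcal C$ be a class of aspherical $2$-complexes which contains every complex that immerses in one of its members. Then every member of $\mathcal C$ has the pairing property. In particular, DR complexes and vertex aspherical complexes have the pairing property.
\end{prop}

\begin{proof}
The complex $Y$ of Lemma \ref{immersion} is not aspherical, and this gives the first assertion. Let $j\colon Y\to K$ be an immersion and let $f$ be a spherical diagram over $Y$. Suppose that $jfh=jf$ on a $2$-cell, with $h$ as above. Then $fh$ and $f$ are lifts of the same map through the locally injective map $j$, and they agree at a point fixed by $h$. Hence $fh=f$. So both properties pass from $K$ to $Y$.
\end{proof}

\section{Rescaled complexes in Bestvina--Brady groups}\label{secrescaled}

Let $L$ be a finite connected flag simplicial complex of dimension two, with vertex set $V$. The right-angled Artin group $A_L$ is generated by $V$, and two generators commute when they span an edge. The \emph{Bestvina--Brady group} $G_L$ is the kernel of the homomorphism $A_L\to\Z$ which sends every generator to $1$.

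Let $\p_L$ be the following presentation. It has one generator for each edge of $L$, and reversing the edge inverts the generator. It has two relators $efg$ and $gfe$ for each triangle of $L$, where $e,f,g$ are its consecutive directed edges (see \cite{DL}). Its standard complex is a level set of the natural map from the Salvetti complex of $A_L$ to the circle. We use the following result from \cite{BB}.

\begin{teo}[Bestvina--Brady]\label{bb}
If $L$ is contractible, then $\p_L$ is an aspherical presentation of $G_L$.
\end{teo}

A map of groups $\psi\colon G\to\Gamma$, not necessarily a homomorphism, is a \emph{coarse embedding} if for every set $\Omega\subseteq G\times G$,
$$\{g^{-1}g' : (g,g')\in\Omega\}\text{ is finite}\iff\{\psi(g)^{-1}\psi(g') : (g,g')\in\Omega\}\text{ is finite.}$$
Injective homomorphisms are coarse embeddings. So are quasi-isometric embeddings of finitely generated groups.

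We realize $L$ in $\R^V$ by identifying its vertices with the standard basis vectors. For $n\ge1$, let $L_n$ be the subdivision of $L$ which cuts each edge into $n$ equal segments and each triangle into $n^2$ equal triangles. Its vertices are the points $x=(x_v)_{v\in V}$ of $L$ with $nx\in\Z^V$. The next lemma says that a large copy of $L$ can be placed in the universal cover of any suitable complex, and that a neighborhood of this copy can be projected back to $\R^V$ with small error.

\begin{lema}\label{rescale}
Let $K$ be a $2$-complex such that $G_L$ embeds coarsely in $\Gamma=\pi_1(K)$, and let $*$ be a vertex of $L$. For every $\varepsilon>0$ there exist an integer $n$, a cellular map $f\colon L_n\to\widetilde K$, finite connected subcomplexes $Z_x\subseteq\widetilde K$ indexed by the vertices $x$ of $L_n$, and a map
$$q\colon Z=\bigcup_x Z_x\longrightarrow\R^V$$
which is linear on edges, with the following properties.
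\begin{enumerate}
\item If $E$ is a connected subcomplex of $L$, then $Z_E=\bigcup_{x\in E}Z_x$ is connected and contains $f(E)$.
\item $q(Z_E)$ lies in the $\varepsilon$-neighborhood of $E$, for every such $E$.
\item $qf(*)=*$, and $|qf(y)-y|<\varepsilon$ for every $y\in L$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\psi\colon G_L\to\Gamma$ be a coarse embedding. We first make some choices which do not depend on $n$. Let
$$S=\{uv^{-1}: u,v\in V\text{ adjacent}\}\subseteq G_L,\qquad S'=\{\psi(g)^{-1}\psi(gs): g\in G_L,\ s\in S\}\subseteq\Gamma.$$
Both sets are finite. Fix a vertex $w$ of $\widetilde K$. Choose a finite set $\mathcal W$ of edge loops at the image of $w$ in $K$, closed under reversal, which contains a representative of each element of $S'$. Choose a finite connected subcomplex $B\subseteq\widetilde K$ such that:
\begin{itemize}
\item $B$ contains the lift at $w$ of every loop in $\mathcal W$;
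\item whenever a concatenation of three loops in $\mathcal W$ is null-homotopic in $K$, its lift at $w$ lies in $B$ and is null-homotopic in $B$.
\end{itemize}
Since $\Gamma$ acts freely on $\widetilde K$, only finitely many translates of $B$ meet $B$. As $\psi$ is a coarse embedding, the set
$$S''=\{g^{-1}g' : g,g'\in G_L,\ \psi(g)B\cap\psi(g')B\neq\emptyset\}$$
is finite. Let $\alpha\colon A_L\to\Z^V$ be the abelianization map, and let $M$ be the maximum of $|\alpha(g)|$ for $g\in S''$.

Now take $n>(M+2)/\varepsilon$. For a vertex $x$ of $L_n$, put
$$g_x=v_0^{-n}\prod_{v\in V}v^{\,nx_v}\in G_L,\qquad Z_x=\psi(g_x)B,$$
where $v_0\in V$ is fixed. The factors in the product commute, because the support of $x$ is a simplex. If $x$ and $x'$ are adjacent in $L_n$, they lie in a common simplex of $L$, and so $g_x^{-1}g_{x'}\in S$.

Define $f(x)=\psi(g_x)w$. Orient the edges of $L_n$ arbitrarily. Send the edge from $x$ to $x'$ to the lift at $f(x)$ of a loop in $\mathcal W$ which represents $\psi(g_x)^{-1}\psi(g_{x'})$. This path ends at $f(x')$ and lies in both $Z_x$ and $Z_{x'}$. The boundary of a triangle of $L_n$ with a vertex $x$ is sent to a loop which is null-homotopic in $Z_x$. We extend $f$ over the triangle with image in $Z_x$. This proves (1).

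For each vertex $z$ of $Z$, choose $x$ with $z\in Z_x$ and set $q(z)=x$. For $z=f(*)$ we choose $x=*$. Extend $q$ linearly over the edges. Extend it over each $2$-cell by coning from the image of one of its vertices. If $Z_x$ meets $Z_{x'}$, then $g_x^{-1}g_{x'}\in S''$. Since $\alpha(g_x^{-1}g_{x'})=n(x'-x)$, we get $|x'-x|\le M/n$. Therefore $q$ maps the vertices of $Z_x$ into the closed ball of radius $M/n$ about $x$. By convexity it maps all of $Z_x$ into this ball, and (2) follows.

Finally, each $y\in L$ lies in a simplex of $L_n$ with a vertex $x$ such that $f(y)\in Z_x$. Then $|qf(y)-y|\le M/n+\sqrt2/n<\varepsilon$, which proves (3).
\end{proof}

\section{A group to which no test applies}\label{secmain}

We now carry the failure of the pairing property in Example \ref{trefoil} over to arbitrary presentations. In the rescaled complex, the disc bounded by the meridian is replaced by a diagram with many $2$-cells, about which we know nothing. We control them by their winding numbers around one point.

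\begin{teo}\label{transfer}
Let $L$ be a finite connected flag $2$-complex. Let $\Delta$ be a closed triangle of $L$ contained in an open subset $D\subseteq L$ which is homeomorphic to an open disc. Let $*$ be a vertex of $\Delta$, let $E=L\smallsetminus\operatorname{int}\Delta$, and let $c\in\pi_1(E,*)$ be the class of $\partial\Delta$. Suppose that $c$ has infinite order and commutes with an element $\lambda\notin\langle c\rangle$.

If $G_L$ embeds coarsely in the fundamental group of a $2$-complex $K$, then $K$ does not have the pairing property.
\end{teo}

\begin{proof}
Let $\rho\colon\mathcal N\to L$ be a piecewise linear retraction from a regular neighborhood of $L$ in $\R^V$. Fix a closed disc $D_0\subseteq\operatorname{int}\Delta$. Choose $\varepsilon>0$ so small that:
\begin{itemize}
\item $\mathcal N$ contains the $\varepsilon$-neighborhood of $L$;
\item $\rho$ maps the $\varepsilon$-neighborhood of $\Delta$ into $D$;
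\item $\rho$ maps the $\varepsilon$-neighborhood of $E$ into $L\smallsetminus D_0$.
\end{itemize}
Apply Lemma \ref{rescale} and put $p=\rho q\colon Z\to L$. Then
\begin{equation}\label{eqimages}
p(Z_\Delta)\subseteq D\qquad\text{and}\qquad p(Z_E)\subseteq L\smallsetminus D_0.
\end{equation}
Moreover $pf|_E$ is homotopic to the inclusion of $E$, relative to $*$ and inside $L\smallsetminus D_0$. The homotopy is obtained by applying $\rho$ to the segments from $y$ to $qf(y)$.

The map $p$ is piecewise linear on the finite graph $Z^{(1)}$. Hence there is a point $o\in D_0$ which is not in $p(Z^{(1)})$. The space $L\smallsetminus\{o\}$ deformation retracts to $E$. So $p$ induces a homomorphism
$$\varphi\colon F_Z=\pi_1\big(Z^{(1)},f(*)\big)\longrightarrow\pi_1(L\smallsetminus\{o\},*)=\pi_1(E,*).$$
Let $F_\Delta$ and $F_E$ be the fundamental groups of the subgraphs $Z_\Delta^{(1)}$ and $Z_E^{(1)}$, based at $f(*)$. They are free factors of $F_Z$. The covering projection embeds $F_Z$ in $F=\pi_1(K^{(1)})$, and we regard all these groups as subgroups of $F$. The group $\pi_1(D\smallsetminus\{o\},*)$ is generated by $\partial\Delta$, so \eqref{eqimages} gives
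\begin{equation}\label{eqcyclic}
\varphi(F_\Delta)\subseteq\langle c\rangle.
\end{equation}

\medskip\noindent\emph{The identity.}
Let $\gamma$ be the loop $\partial\Delta$ at $*$, and let $\ell$ be an edge loop in $E$ which represents $\lambda$. Denote by $x,y\in F_Z$ the classes of $f(\gamma)$ and $f(\ell)$. Both loops $\gamma$ and $\ell$ lie in $E$, so the homotopy above shows that
$$\varphi(x)=c\qquad\text{and}\qquad\varphi(y)=\lambda.$$

The loop $\gamma$ is null-homotopic in $\Delta$, and $f(\Delta)\subseteq Z_\Delta$. Therefore
$$x=a_1\cdots a_k,$$
where each $a_i\in F_\Delta$ is a conjugate of the boundary of a $2$-cell of $Z_\Delta$ or of its inverse. The loop $\gamma^{-1}\ell\gamma\ell^{-1}$ is null-homotopic in $E$, and $f(E)\subseteq Z_E$. Therefore
$$x^{-1}yxy^{-1}=b_1\cdots b_l,$$
where each $b_j\in F_E$ is a conjugate in $F_E$ of the boundary of a $2$-cell of $Z_E$ or of its inverse. Each $b_j$ is null-homotopic in $Z_E$, and $p(Z_E)$ avoids $o$. So $\varphi(b_j)=1$ for all $j$.

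The sequence
\begin{equation}\label{eqidentity}
\big(a_1,\ldots,a_k,\ \ b_1,\ldots,b_l,\ \ ya_k^{-1}y^{-1},\ldots,ya_1^{-1}y^{-1}\big)
\end{equation}
has product $x\cdot x^{-1}yxy^{-1}\cdot yx^{-1}y^{-1}=1$, so it is an identity over $K$. We call its three blocks \emph{left}, \emph{middle} and \emph{right}. Let $H\le F_Z$ be the subgroup generated by its terms. By \eqref{eqcyclic}, and because $\lambda$ commutes with $c$, we have $\varphi(H)\subseteq\langle c\rangle$. Since $c$ has infinite order, there is a homomorphism $m\colon H\to\Z$ with $\varphi(h)=c^{m(h)}$ for all $h\in H$. It vanishes on the middle terms, and
\begin{equation}\label{eqsum}
m(a_1)+\cdots+m(a_k)=m(x)=1.
\end{equation}

\medskip\noindent\emph{The identity is not internally paired.}
Suppose that it is, and fix a pairing. Let $a_i$ be a left term with $m(a_i)\neq0$. The value of $m$ on its partner is $-m(a_i)$, so the partner is not a middle term.

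Suppose that the partner is a right term $ya_j^{-1}y^{-1}$. Then there is $h\in H$ with $ha_ih^{-1}=ya_jy^{-1}$, that is,
$$(y^{-1}h)\,a_i\,(y^{-1}h)^{-1}=a_j.$$
Here $a_i$ and $a_j$ are nontrivial elements of $F_\Delta$, and $y^{-1}h\in F_Z$. A free factor is malnormal, so $y^{-1}h\in F_\Delta$. Then
$$\lambda=\varphi(y)\in\varphi(H)\,\varphi(F_\Delta)\subseteq\langle c\rangle,$$
contrary to the hypothesis.

Thus the left terms on which $m$ is nonzero are paired among themselves, and paired terms have opposite values of $m$. This contradicts \eqref{eqsum}.
\end{proof}

\begin{ej}\label{thegroup}
Let $L$ be the second barycentric subdivision of the standard complex of the presentation $\langle a,b\mid a^2b^{-3},ab^{-1}\rangle$ from Example \ref{trefoil}. It is contractible. The first barycentric subdivision is a regular cell complex with $5$ vertices, $18$ edges and $14$ triangles. Its own barycentric subdivision $L$ is therefore a flag simplicial complex, with $37$ vertices, $120$ edges and $84$ triangles.

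Let $D$ be the open $2$-cell of the relator $ab^{-1}$, and let $\Delta$ be any triangle of $L$ which contains the barycenter of $D$. Then $\Delta\subseteq D$. The group $\pi_1(E)$ is the trefoil group $T$, and $\partial\Delta$ represents a conjugate of $(ab^{-1})^{\pm1}$. By Example \ref{trefoil}, the hypotheses of Theorem \ref{transfer} hold with $\lambda=a^2$.
\end{ej}

\begin{teo}\label{main}
Let $L$ be the complex of Example \ref{thegroup} and let $G=G_L$. Then $G$ has an aspherical presentation with $120$ generators and $168$ relators of length three. Let $K$ be any $2$-complex, finite or infinite, such that $G$ embeds coarsely in $\pi_1(K)$. Then:
\begin{enumerate}
\item a finite simply connected $2$-complex $Y$ with $H_2(Y)\ne0$ immerses in $K$;
\item $K$ is not DR, not vertex aspherical and not diagrammatically aspherical;
\item $K$ is not the complex of a Cohen--Lyndon aspherical presentation.
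\end{enumerate}
\end{teo}

\begin{proof}
The presentation $\p_L$ is aspherical by Theorem \ref{bb}. By Theorem \ref{transfer}, $K$ does not have the pairing property. Now apply Lemma \ref{immersion} and Propositions \ref{dacla} and \ref{drva}.
\end{proof}

\begin{coro}
There is a finite aspherical $2$-complex which is not homotopy equivalent to any DR complex, nor to any vertex aspherical or diagrammatically aspherical complex.
\end{coro}

\begin{coro}
Let $\Gamma$ be a group which contains $G$, or a finitely generated group quasi-isometric to $G$. Then no presentation of $\Gamma$ satisfies the coloring test \cite{Si}, Gersten's weight test \cite{Ger}, the weight test of Huck and Rosebrock \cite{HR}, the I-test or the extended test \cite{BM}.
\end{coro}

\begin{proof}
Each of these tests implies diagrammatic reducibility or vertex asphericity.
\end{proof}

\begin{obs}
The I-test and the extended test are based on homomorphisms to $\R$ and on invariant orders. The group $G$ is a subgroup of a right-angled Artin group, so it is bi-orderable and locally indicable. Their failure for $G$ is therefore not due to a lack of homomorphisms or orders.
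\end{obs}

\section{Applications to LOTs}\label{seclots}

Proposition \ref{drva} and Theorem \ref{main} rule out the criteria which are inherited by immersed complexes. One could still look for a criterion which is inherited only by subcomplexes of the universal cover. We show that any such criterion, if it applied to some presentation of every group with a finite aspherical presentation, would prove the asphericity of all LOTs.

Recall that a space $X$ \emph{dominates} a space $E$ if there are maps $E\to X\to E$ whose composition is homotopic to the identity. In that case each homotopy group of $E$ is a retract of the corresponding group of $X$.

\begin{prop}\label{dominate}
Let $L$ be a finite connected flag $2$-complex and let $E\subseteq L$ be a connected subcomplex. If $G_L$ embeds coarsely in the fundamental group of a $2$-complex $K$, then a finite connected subcomplex of $\widetilde K$ dominates $E$.
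\end{prop}

\begin{proof}
Let $\rho$ be a retraction onto $E$ of the $\varepsilon$-neighborhood of $E$ in $\R^V$, for a small $\varepsilon>0$. Lemma \ref{rescale} gives maps $f\colon E\to Z_E$ and $\rho q\colon Z_E\to E$. Applying $\rho$ to the segments from $y$ to $qf(y)$, we obtain a homotopy from the identity of $E$ to $\rho qf$.
\end{proof}

To treat all contractible complexes at once we use the following result \cite{Sa}.

\begin{teo}[Sapir]\label{sapir}
Every finitely generated group with a recursive aspherical presentation embeds in a group with a finite aspherical presentation.
\end{teo}

\begin{teo}\label{universal}
There is a group $U$ with a finite aspherical presentation which has the following property. If $K$ is any $2$-complex whose fundamental group contains $U$, then every connected subcomplex of every finite contractible $2$-complex is dominated by a finite subcomplex of $\widetilde K$.
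\end{teo}

\begin{proof}
A finite connected $2$-complex is contractible if and only if it is simply connected and has Euler characteristic one. So the finite contractible flag $2$-complexes can be effectively enumerated as $L_1,L_2,\ldots$. Let $C$ be the free product of the groups $G_{L_j}$. By Theorem \ref{bb}, the union of the presentations $\p_{L_j}$ is an aspherical presentation of $C$. Number its generators consecutively as $c_1,c_2,\ldots$.

In $C*F(a,b)$, each of the families $\{b^{-i}ab^i\}_{i\ge1}$ and $\{c_ia^{-i}ba^i\}_{i\ge1}$ freely generates a free subgroup. Let $W$ be the HNN extension with stable letter $t$ and relations
$$t^{-1}b^{-i}ab^it=c_ia^{-i}ba^i\qquad(i\ge1).$$
The complex of the resulting presentation is a graph of aspherical spaces with $\pi_1$-injective edge maps, so it is aspherical.

Use the new relations to eliminate the generators
$$c_i=t^{-1}b^{-i}ab^ita^{-i}b^{-1}a^i.$$
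This does not change the homotopy type, and it gives an aspherical presentation of $W$ on the generators $a,b,t$. A relator which involved $c_i$ still contains $(b^ita^{-i})^{\pm1}$ after cyclic reduction. Hence only finitely many relators have a given length, and they can be listed effectively. So the presentation is recursive. By Theorem \ref{sapir}, $W$ embeds in a group $U$ with a finite aspherical presentation. This group contains every $G_{L_j}$.

The second barycentric subdivision of a finite contractible $2$-complex is a flag complex, so Proposition \ref{dominate} completes the proof.
\end{proof}

The complex of a LOT becomes contractible when a $2$-cell is attached along one of the generators \cite{Ho}. A space dominated by an aspherical space is aspherical. Thus Theorem \ref{universal} has the following consequence.

\begin{coro}
For every presentation $\p$ of $U$, every LOT group is a retract of the fundamental group of a finite subcomplex of $\widetilde K_\p$. If for one presentation $\p$ of $U$ all finite connected subcomplexes of $\widetilde K_\p$ are aspherical, then all LOT complexes are aspherical, and so are all connected subcomplexes of finite contractible $2$-complexes.
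\end{coro}

\begin{obs}
The group $G$ of Theorem \ref{main} contains $\Z^2$, and $H_2(G)\cong\Z^{84}$. So it is neither hyperbolic nor a LOT group. Our results leave open whether every LOT group has a DR presentation, and whether every hyperbolic group with a finite aspherical presentation has one. By Theorem \ref{main}, a positive answer in either case would have to use more than asphericity.
\end{obs}

\end{document}
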